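\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Hsiung-Minkowski formulas from a determinant]{The weighted Hsiung-Minkowski formulas from the derivative of a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kwong's weighted Hsiung-Minkowski formulas in every codimension and signature, including the Einstein case. All of them come from one identity, which is obtained by differentiating a linear equation and taking a trace.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Integral identities between consecutive mean curvatures go back to Minkowski and Hsiung \cite{H54,H56}, and have since been extended in many directions (see e.g. \cite{B,CY,Ka,R,S}). The model case concerns a closed oriented hypersurface $\Sigma$ of a space form, with unit normal $\nu$ and normalized mean curvatures $\sigma_k$. If $\mathcal L_Xg=2\alpha g$, then
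$$\int_\Sigma\alpha\sigma_k=\int_\Sigma\sigma_{k+1}\,\nu\cdot X.$$
Kwong \cite[Theorem 3.1]{K} inserted an arbitrary weight in this formula, and allowed any signature and, for even $k$, any codimension. Our aim is a simpler proof of his theorem, which is stated in full as Theorem \ref{thm: main}.

The proof in \cite{K} follows Reilly's method \cite{R}. It establishes a divergence formula for a general symmetric tensor, and substitutes into it three quoted facts about the Newton transformations $T_k$: the value of $\tr T_k$, the value of $\tr(T_kA)$, and $\dv T_k=0$. The last of these holds the difficulty. It is usually proved by induction or by differentiating an alternating sum, and the Einstein case is checked separately. The same scheme is used in recent work \cite[Section 4]{G}.

We do not use these three facts. Instead we form $B=sI+A^\xi$, where $A^\xi$ is a shape operator, and differentiate the equation
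$$BV=X^T$$
which defines a tangent field $V$. After a trace against the adjugate of $B$, Jacobi's formula for the derivative of $\rho=\det B$ turns the result into
\begin{equation}\label{eq: intro}
\dv(\rho V)=\alpha\,\partial_s\rho-\partial_{X^\perp}\rho
\end{equation}
in constant curvature. The Hsiung-Minkowski formulas are the coefficients of the powers of $s$. The calculation has no indices and no induction, and $k$ does not occur in it. In a general ambient space it leaves one more term, whose degree in $s$ accounts for the weaker hypotheses allowed when $k=0,1$. What remains of the usual proof is the Codazzi equation and an integration by parts.

The ingredients are classical. The closest earlier idea is to apply the first Minkowski formula on parallel hypersurfaces and compare coefficients \cite{H54,MR}. Indeed, for a hypersurface $\phi$ in $\mathbb R^n$, $B$ is the differential of $s\phi+\nu$ and $\rho$ is its area density. That argument, like those using differential forms \cite{H54,A}, is short for Euclidean hypersurfaces, but these references do not reach the generality of Theorem \ref{thm: main}. By keeping the density and dispensing with the parallel hypersurface, we need no model of the ambient space and no tubes. Our use of Jacobi's formula is adapted from a familiar proof of the Piola identity, which says that the cofactor matrix of a differential is divergence free (see \cite{KS} for that identity on manifolds). Extracting the even mean curvatures from $\det(I+A^\xi)$ goes back to Weyl \cite{W}. Andrzejewski, Koz\l owski and Niedzia\l omski \cite{AKN} construct Newton transformations in higher codimension by differentiating this determinant. We have not seen the direct derivation of \eqref{eq: intro} elsewhere, and it is all that we offer as new.

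Section \ref{sec: prelim} fixes the notation, Section \ref{sec: main} contains the proof, and Section \ref{sec: app} gives a further use of \eqref{eq: intro}.

\section{Preliminaries}\label{sec: prelim}

Throughout, $\phi:\Sigma^m\to(M^n,g)$ is an isometric immersion of semi-Riemannian manifolds. The metrics of $M$ and $\Sigma$ are written $U\cdot V$ and $\langle U,V\rangle$. The ambient, induced and normal connections are $\overline\nabla$, $\nabla$ and $\nabla^\perp$, and $\overline R(U,V)=[\overline\nabla_U,\overline\nabla_V]-\overline\nabla_{[U,V]}$. For a tangent field $V$, the endomorphism $U\mapsto\nabla_UV$ is denoted by $\nabla V$.

Let $A(U,V)=-(\overline\nabla_UV)^\perp$. A normal field $\xi$ has the self-adjoint shape operator $A^\xi U=(\overline\nabla_U\xi)^T$, which satisfies $\langle A^\xi U,V\rangle=A(U,V)\cdot\xi$. We call $\xi$ \emph{parallel at $p$} if $\nabla^\perp\xi=0$ at $p$. At such a point the Codazzi equation reads
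\begin{equation}\label{eq: codazzi}
(\nabla_UA^\xi)V=(\nabla_VA^\xi)U+(\overline R(U,V)\xi)^T.
\end{equation}

A field $X\in\Gamma(\phi^*TM)$ is \emph{conformal along $\Sigma$ with factor $\alpha$} if $\overline\nabla_UX\cdot V+\overline\nabla_VX\cdot U=2\alpha\langle U,V\rangle$ for all tangent $U,V$. Splitting $X=X^T+X^\perp$, we can write this condition as
\begin{equation}\label{eq: conf}
\nabla X^T=\alpha I-A^{X^\perp}+W,\qquad W\text{ skew-adjoint}.
\end{equation}

We next recall the quantities in the theorem. In a tangent frame write $A^\xi e_i=\sum_j(A_i^j\cdot\xi)e_j$, so that each $A_i^j$ is a normal vector. With $\epsilon$ the generalized Kronecker symbol and repeated indices summed, put
\begin{equation}\label{eq: def}
\begin{split}
H_k(\xi_1,\dots,\xi_k)&=\frac1{k!}\,\epsilon^{i_1\cdots i_k}_{j_1\cdots j_k}(A_{i_1}^{j_1}\cdot\xi_1)\cdots(A_{i_k}^{j_k}\cdot\xi_k),\\
T_k(\xi_1,\dots,\xi_k)^i_j&=\frac1{k!}\,\epsilon^{i\,i_1\cdots i_k}_{j\,j_1\cdots j_k}(A_{i_1}^{j_1}\cdot\xi_1)\cdots(A_{i_k}^{j_k}\cdot\xi_k),
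\end{split}
\end{equation}
with $H_0=1$ and $T_0=I$. These expressions are symmetric and multilinear in the $\xi_l$. We write $H_k(\xi)$ and $T_k(\xi)$ when every argument is $\xi$. The mean curvatures $H_k$ and Newton transformations $T_k$ are obtained from them as follows.
\begin{enumerate}
\item In arbitrary codimension and for even $k$, replace the product in \eqref{eq: def} by
$(A_{i_1}^{j_1}\cdot A_{i_2}^{j_2})\cdots(A_{i_{k-1}}^{j_{k-1}}\cdot A_{i_k}^{j_k})$.
For odd $k$ the last factor $A_{i_k}^{j_k}$ stays unpaired, so $H_k$ is a normal vector.
\item For a hypersurface with unit normal $\nu$, the scalar versions are $H_k=H_k(\xi)$ and $T_k=T_k(\xi)$ with $\xi=(\nu\cdot\nu)\nu$. Thus $A=\langle A^\xi\cdot,\cdot\rangle\nu$. For timelike $\nu$ this specifies the signs left as $\pm$ in \cite{K}.
\end{enumerate}
In every version, $\sigma_k=H_k/\binom mk$.

The number $H_k(\xi)$ is the sum of the principal $k\times k$ minors of $A^\xi$, which gives the first of the expansions
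\begin{equation}\label{eq: expand}
\begin{split}
\det(sI+A^\xi)&=\sum_{k=0}^m s^{m-k}H_k(\xi),\\
\adj(sI+A^\xi)&=\sum_{k=0}^{m-1}s^{m-1-k}T_k(\xi).
\end{split}
\end{equation}
It holds with any matrix in place of $A^\xi$, and the second is its partial derivative with respect to the entry $(A^\xi)_i^j$. Finally, we recall that $\adj B=(\det B)B^{-1}$ for invertible $B$, and that any smooth family of endomorphisms satisfies Jacobi's formula
\begin{equation}\label{eq: jacobi}
(\det B)'=\tr\big((\adj B)B'\big).
\end{equation}

\section{Main results}\label{sec: main}

Let $\rho(s,\xi)=\det(sI+A^\xi)$, and for a normal vector $\eta$ let $\partial_\eta\rho=\frac{d}{dt}\big|_{t=0}\rho(s,\xi+t\eta)$. The following identity holds in any $M$.

\begin{proposition}\label{prop: main}
Let $X$ be conformal along $\Sigma$ with factor $\alpha$, and let $\xi$ be a normal field parallel at $p$. Take $s$ so large that $B=sI+A^\xi$ is invertible near $p$, and put $V=B^{-1}X^T$. Then at $p$,
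\begin{equation}\label{eq: key}
\dv(\rho V)=\alpha\,\partial_s\rho-\partial_{X^\perp}\rho-\rho\tr(B^{-1}E),
\end{equation}
where $EU=(\overline R(U,V)\xi)^T$.
\end{proposition}

\begin{proof}
Differentiating $BV=X^T$ and using \eqref{eq: codazzi} and \eqref{eq: conf}, we get
$$B\,\nabla V+\nabla_VB+E=\alpha I-A^{X^\perp}+W.$$
Multiply by $\adj B=\rho B^{-1}$ and take the trace. The first term gives $\rho\dv V$. By \eqref{eq: jacobi}, the endomorphisms $\nabla_VB$, $I$ and $A^{X^\perp}$ give $V(\rho)$, $\partial_s\rho$ and $\partial_{X^\perp}\rho$. The last term gives $0$, as $B^{-1}$ is self-adjoint and $W$ is skew-adjoint.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.1]{K}}]\label{thm: main}
Let $\Sigma$ be closed and oriented, and let $M$ have constant curvature. Let $X$ be conformal along $\Sigma$ with factor $\alpha$, let $f\in C^\infty(\Sigma)$, and let $0\le k\le m-1$.
\begin{enumerate}
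\item For even $k$,
$$\int_\Sigma\alpha f\sigma_k=\int_\Sigma f\sigma_{k+1}\cdot X-\frac1{(m-k)\binom mk}\int_\Sigma\langle T_k(\nabla f),X^T\rangle.$$
\item For a hypersurface with unit normal $\nu$ and any $k$, the scalar versions satisfy
$$\int_\Sigma\alpha f\sigma_k=\int_\Sigma f\sigma_{k+1}\,\nu\cdot X-\frac1{(m-k)\binom mk}\int_\Sigma\langle T_k(\nabla f),X^T\rangle.$$
When $k=1$ it suffices that $M$ be Einstein.
\end{enumerate}
When $k=0$, both formulas hold in every $M$.
\end{theorem}

\begin{proof}
Fix $p$ and a normal field $\xi$ parallel at $p$. In constant curvature $c$ we have $\overline R(U,V)\xi=c\big((V\cdot\xi)U-(U\cdot\xi)V\big)=0$, so $E=0$. In general $B^{-1}=s^{-1}I+O(s^{-2})$ as $s\to\infty$, so
$$\rho\tr(B^{-1}E)=s^{m-2}\tr\big(U\mapsto(\overline R(U,X^T)\xi)^T\big)+O(s^{m-3}).$$
On a hypersurface $\overline R(\nu,X^T)\xi\cdot\nu=0$, so the trace on the right is $\overline{\mathrm{Ric}}(X^T,\xi)$, which vanishes if $M$ is Einstein. Under each of our hypotheses, then, the last term of \eqref{eq: key} is $O(s^{m-2-k})$.

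Since $\rho V=(\adj B)X^T$, the other terms are polynomials in $s$, given by \eqref{eq: expand}. Comparing their coefficients of $s^{m-1-k}$, we find at $p$
$$\dv\big(T_k(\xi)X^T\big)=(m-k)\alpha H_k(\xi)-(k+1)H_{k+1}(\xi,\dots,\xi,X^\perp).$$
The normal fields parallel at $p$ form a vector space, and a symmetric multilinear form is determined by its values on the diagonal. As $(k+1)\binom m{k+1}=(m-k)\binom mk$, it follows that
\begin{equation}\label{eq: polar}
\frac{\dv\big(T_k(\xi_1,\dots,\xi_k)X^T\big)}{(m-k)\binom mk}
=\alpha\sigma_k(\xi_1,\dots,\xi_k)-\sigma_{k+1}(\xi_1,\dots,\xi_k,X^\perp)
\end{equation}
at $p$ whenever $\xi_1,\dots,\xi_k$ are parallel at $p$. By the same principle $T_k(\xi_1,\dots,\xi_k)$ is self-adjoint, because $\adj B$ is.

For (1), let $k=2l$. Parallel transport along coordinate rays from $p$ gives a local orthonormal normal frame $\{\nu_a\}$ which is parallel at $p$. Put $\mu_a=\nu_a\cdot\nu_a$. Apply \eqref{eq: polar} to $(\nu_{a_1},\nu_{a_1},\dots,\nu_{a_l},\nu_{a_l})$, multiply by $\mu_{a_1}\cdots\mu_{a_l}$, and sum. Since $\sum_a\mu_a(\eta\cdot\nu_a)(\zeta\cdot\nu_a)=\eta\cdot\zeta$ for normal vectors $\eta,\zeta$ at every point near $p$, this pairs the factors in \eqref{eq: def}. Hence
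\begin{equation}\label{eq: point}
\frac{\dv(T_kX^T)}{(m-k)\binom mk}=\alpha\sigma_k-\sigma_{k+1}\cdot X
\end{equation}
at the arbitrary point $p$.

For (2), take all the arguments in \eqref{eq: polar} equal to $\xi=(\nu\cdot\nu)\nu$, which is parallel everywhere. As $X^\perp=(\nu\cdot X)\xi$, we get \eqref{eq: point} with last term $\sigma_{k+1}\,\nu\cdot X$.

In both cases, multiply by $f$ and use
\[\int_\Sigma f\dv(T_kX^T)=-\int_\Sigma\langle\nabla f,T_kX^T\rangle=-\int_\Sigma\langle T_k(\nabla f),X^T\rangle.\qedhere\]
\end{proof}

The weighted form of Str\"ubing's formula \cite{S} has been proved along the way.

\begin{theorem}[{\cite[Theorem 3.2]{K}}]
Let $M$ have constant curvature, let $\Sigma,X,f,k$ be as in Theorem \ref{thm: main}, and let $\xi_1,\dots,\xi_k$ be parallel normal fields on $\Sigma$. Then
\begin{align*}
\int_\Sigma\alpha f\sigma_k(\xi_1,\dots,\xi_k)={}&\int_\Sigma f\sigma_{k+1}(\xi_1,\dots,\xi_k,X^\perp)\\
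&-\frac1{(m-k)\binom mk}\int_\Sigma\langle T_k(\xi_1,\dots,\xi_k)(\nabla f),X^T\rangle.
\end{align*}
\end{theorem}

\begin{proof}
Now \eqref{eq: polar} holds at every point. Multiply it by $f$ and integrate by parts.
\end{proof}

\section{Examples and applications}\label{sec: app}

In constant curvature \eqref{eq: key} is an identity between polynomials in $s$, so it can be expanded about any value of $s$. This gives the Minkowski formulas for shifted principal curvatures, which are known in Riemannian space forms (see e.g. \cite{SWW}).

\begin{corollary}
In Theorem \ref{thm: main} (2), let $M$ have constant curvature, and put $u=\nu\cdot X$ and $\xi=(\nu\cdot\nu)\nu$. For $\lambda\in\mathbb R$, form $\widetilde\sigma_k$ and $\widetilde T_k$ from $C=A^\xi-\lambda I$ in place of $A^\xi$. Then
$$\int_\Sigma(\alpha-\lambda u)f\widetilde\sigma_k=\int_\Sigma fu\,\widetilde\sigma_{k+1}-\frac1{(m-k)\binom mk}\int_\Sigma\langle\widetilde T_k(\nabla f),X^T\rangle.$$
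\end{corollary}

\begin{proof}
With $z=s+\lambda$ we have $B=zI+C$ and $A^{X^\perp}=\lambda uI+uC$. So \eqref{eq: key} reads
$$\dv\big(\adj(zI+C)X^T\big)=\big[(\alpha-\lambda u)\partial_z-u\,\partial_t\big]\det(zI+tC)\Big|_{t=1}.$$
Take the coefficient of $z^{m-1-k}$, multiply by $f$, and integrate by parts.
\end{proof}

\end{document}
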